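\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\vec{\mathcal{G}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{\bf\Large Exact Tur\'{a}n number of the Fano plane in the $\ell_p$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell_p$-norm of a $3$-graph is the sum of the $p$-th powers of its codegrees. Hou--Liu--Zhang proved that, for large $n$, the balanced complete bipartite $3$-graph $\B_n$ is the only $n$-vertex $3$-graph of largest $\ell_2$-norm without a Fano plane. They asked for the answer when $p\ge3$ is an integer.

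We solve this problem for all real $p\ge1$ at once: there is an absolute constant $N_0$ such that $\B_n$ is the unique extremal construction for every $n\ge N_0$ and every $p\ge1$. We also prove an Andr\'{a}sfai--Erd\H{o}s--S\'{o}s--type theorem in the $\ell_p$-norm whose constants do not depend on $p$, and we determine the maximum number of stars of every size in a Fano-free $3$-graph.

The main step is a linear inequality, valid for all $n$, between the $\ell_p$-norm and the number of edges. Its proof is computer-free and rests on a new weighted Tur\'{a}n theorem for multigraphs.
\end{abstract}

\section{Introduction}\label{SEC:Intro}
A \emph{$3$-graph} $\cH$ is a family of triples, called edges, from a finite set $V(\cH)$. The \emph{link} of a vertex $v$ is the graph $L_{\cH}(v)\coloneqq\{xy\colon vxy\in\cH\}$. The \emph{neighborhood} of a pair $xy$ is $N_{\cH}(xy)\coloneqq\{z\colon xyz\in\cH\}$, and its \emph{codegree} is $d_{\cH}(xy)\coloneqq|N_{\cH}(xy)|$. For a real number $p\ge1$, the \emph{$\ell_p$-norm} of $\cH$ and the \emph{$\ell_p$-norm degree} of a vertex $v$ are
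\[
\norm{\cH}_p\coloneqq\sum_{e\in\binom{V(\cH)}{2}}d_{\cH}(e)^p
\quad\text{and}\quad
d_{p,\cH}(v)\coloneqq\norm{\cH}_p-\norm{\cH-v}_p .
\]
We write $\delta_{\ell_p}(\cH)$ for the smallest $\ell_p$-norm degree. Given a $3$-graph $F$, let $\mathrm{ex}_{\ell_p}(n,F)$ be the largest $\ell_p$-norm of an $n$-vertex $3$-graph with no copy of $F$, and let $\pi_{\ell_p}(F)\coloneqq\lim_{n\to\infty}\mathrm{ex}_{\ell_p}(n,F)/n^{p+2}$. Since $\norm{\cH}_1=3|\cH|$, the case $p=1$ is the ordinary Tur\'{a}n problem.

The case $p=2$ was introduced by Balogh--Clemen--Lidick\'{y}~\cite{BCL22a,BCL22b}, who used flag algebras to find $\pi_{\ell_2}(K_4^3)$ and $\pi_{\ell_2}(K_5^3)$. More recent results include the exact value for $K_5^3$~\cite{CDHLZ26} and the densities of tight cycles~\cite{DLPV26}. General exponents were studied by Chen--I\v{l}kovi\v{c}--Le\'{o}n--Liu--Pikhurko~\cite{CILLP24}.

This paper concerns the Fano plane
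\[
\F\coloneqq\{123,\ 345,\ 561,\ 174,\ 275,\ 376,\ 246\}.
\]
For disjoint sets $V_1,V_2$, let $\B[V_1,V_2]$ consist of all triples in $V_1\cup V_2$ that meet both sets. Subgraphs of such $3$-graphs are called \emph{bipartite}, and they are $\F$-free. Let $\B_n$ denote $\B[V_1,V_2]$ with $|V_1|=\lfloor n/2\rfloor$ and $|V_2|=\lceil n/2\rceil$. For fixed $p$,
\[
\norm{\B_n}_p=\left(\tfrac{1+2^{-p}}{4}+o(1)\right)n^{p+2}
\quad\text{and}\quad
\delta_{\ell_p}(\B_n)=\left(\tfrac{(p+2)(1+2^{-p})}{4}+o(1)\right)n^{p+1}.
\]

S\'{o}s~\cite{Sos76} raised the Tur\'{a}n problem for $\F$. De Caen--F\"{u}redi~\cite{DCF00} proved that $\B_n$ is asymptotically optimal for $p=1$. It is the unique optimum for large $n$ by F\"{u}redi--Simonovits~\cite{FS05} and Keevash--Sudakov~\cite{KS05}, and for all $n\ge8$ by Bellmann--Reiher~\cite{BR19}. For $p=2$, the optimality of $\B_n$ was conjectured in~\cite{BCL22a}. After an upper bound by Brooks--Linz~\cite{BL23}, the conjecture was proved by Hou--Liu--Zhang~\cite{HLZ25}. They showed more: for some $\varepsilon>0$ and large $n$, an $\F$-free $3$-graph with $\delta_{\ell_2}\ge(5/4-\varepsilon)n^3$ is bipartite. In~\cite[Section~6]{HLZ25} they posed the problem of determining $\mathrm{ex}_{\ell_p}(n,\F)$ for integers $p\ge3$ and large $n$. To our knowledge, even $\pi_{\ell_p}(\F)$ was known only for $p\in\{1,2\}$.

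Our main result solves this problem and extends their theorem to all real exponents, with constants independent of the exponent.

\begin{theorem}\label{THM:main}
There are absolute constants $\varepsilon>0$ and $N_0$ such that the following statements hold for every $n\ge N_0$, every real $p\ge1$, and every $\F$-free $3$-graph $\cH$ on $n$ vertices.
\begin{enumerate}[(i)]
\item If $\delta_{\ell_p}(\cH)\ge\left(\frac{(p+2)(1+2^{-p})}{4}-\varepsilon\right)n^{p+1}$, then $\cH$ is bipartite.
\item We have $\norm{\cH}_p\le\norm{\B_n}_p$, with equality only if $\cH\cong\B_n$.
\end{enumerate}
\end{theorem}

Part~(i) is an analogue of the Andr\'{a}sfai--Erd\H{o}s--S\'{o}s theorem~\cite{AES74}. Its hypothesis cannot be met when $p$ is large compared with $n$, so part~(ii) needs a separate argument. That argument also counts stars. Let $S_k^3$ be the $3$-graph formed by $k$ edges through a common pair. The case $k=2$ of the next theorem appears in~\cite[Section~6]{HLZ25}.

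\begin{theorem}\label{THM:stars}
There is an absolute constant $N_0$ such that, for all $n\ge N_0$ and $2\le k\le n-2$, the only $n$-vertex $\F$-free $3$-graph with the largest number of copies of $S_k^3$ is $\B_n$.
\end{theorem}

Both theorems rest on the following inequality, in which $n$ is arbitrary.

\begin{theorem}\label{THM:inequality}
For every real $p\ge1$, every $\F$-free $3$-graph $\cH$ on $n$ vertices satisfies
\[
\norm{\cH}_p\le\tfrac{1-2^{1-p}}{4}\,n^{p+2}+3\left(\tfrac n2\right)^{p-1}|\cH| .
\]
Consequently, $\norm{\cH}_p\le\frac{1+2^{-p}}{4}n^{p+2}$, and $\pi_{\ell_p}(\F)=\frac{1+2^{-p}}{4}$.
\end{theorem}

The proof for $p=2$ in~\cite{HLZ25} studies the five links of a copy of $K_5^3$. It relies on the flag algebra theorem for $K_5^3$ and on a refinement of the Ahlswede--Katona theorem. We use neither. Our proof has three ingredients. First, we subtract a linear function from $x^p$, so that the remainder vanishes at $0$ and $1/2$, and we optimize over vertex weights. Convexity then bounds the resulting functional in terms of the four links of a single $K_4^3$. The use of these four links goes back to De Caen--F\"{u}redi~\cite{DCF00}. Second, we solve the nonlinear multigraph problem that arises (Theorem~\ref{THM:multigraph}). Third, we show that a nearly extremal $3$-graph is dominated by one complete bipartite $3$-graph for all nondecreasing convex functions of the codegrees simultaneously (Proposition~\ref{PROP:local}). This last step gives the uniformity in $p$ of the exact results.

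Section~\ref{SEC:Prelim} collects the tools. Section~\ref{SEC:density} proves Theorem~\ref{THM:inequality} and a stability statement, and Section~\ref{SEC:exact} proves Theorems~\ref{THM:main} and~\ref{THM:stars}. The multigraph theorem is proved in Section~\ref{SEC:multigraph}. Section~\ref{SEC:Remarks} discusses what remains open.

\section{Preliminaries}\label{SEC:Prelim}
We write $x_+\coloneqq\max\{x,0\}$, and we drop the subscript $\cH$ when there is no ambiguity.

\subsection{Weights and convex functions}
Let $\Delta(V)$ be the set of probability distributions on a finite set $V$. The following lemma is a convex version of the first-order condition in the Lagrangian method~\cite{MS65,FR84}.

\begin{lemma}\label{LEM:stationary}
Let $T\colon\Delta(V)^r\to\mathbb{R}$ be continuous and convex in each argument separately, and let $\mu$ maximize $T(\mu,\dots,\mu)$. If the support of $\nu\in\Delta(V)$ lies in the support of $\mu$, then
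\[
r\,T(\mu,\dots,\mu)\le T(\nu,\mu,\dots,\mu)+\dots+T(\mu,\dots,\mu,\nu).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:stationary}]
For small $s>0$ we can write $\mu=(1-s)\mu_s+s\nu$ with $\mu_s\in\Delta(V)$. Convexity in each argument in turn gives
\begin{align*}
T(\mu,\dots,\mu)\le{}&(1-s)^rT(\mu_s,\dots,\mu_s)\\
&+s(1-s)^{r-1}\big(T(\nu,\mu_s,\dots,\mu_s)+\dots+T(\mu_s,\dots,\mu_s,\nu)\big)+O(s^2).
\end{align*}
Use $T(\mu_s,\dots,\mu_s)\le T(\mu,\dots,\mu)$, rearrange, divide by $s$, and let $s\to0$.
\end{proof}

For $p>1$ and $x\in[0,1]$, define
\[
\phi_p(x)\coloneqq\frac{x\big((2x)^{p-1}-1\big)}{2^{p-1}-1}
\quad\text{and}\quad
\psi(x)\coloneqq(2x-1)_+ .
\]
Then
\begin{equation}\label{equ:split}
x^p=2^{1-p}x+(1-2^{1-p})\phi_p(x).
\end{equation}
The function $\phi_p$ is convex, with $\phi_p(0)=\phi_p(1/2)=0$ and $\phi_p(1)=1$. Hence
\begin{equation}\label{equ:psi}
\phi_p(x)\le\psi(x)\le x^2\le x .
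\end{equation}

\begin{lemma}\label{LEM:balanced-phi}
If $p>1$, $a,b\ge0$ and $a+b=1$, then $a\phi_p(b)+b\phi_p(a)\le\frac12-2ab$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:balanced-phi}]
Put $q\coloneqq p-1$, $t\coloneqq|a-b|$ and $F(t)\coloneqq(1+t)^q+(1-t)^q-2$. The left-hand side equals $abF(t)/(2^q-1)$ and the right-hand side equals $t^2/2$. As $ab\le1/4$, it is enough to show that $F(t)\le2(2^q-1)t^2$.

If $q\le1$, then $F\le0$ by concavity. Otherwise $F(0)=F'(0)=0$ and
\[
F''(t)=q(q-1)\big((1+t)^{q-2}+(1-t)^{q-2}\big).
\]
If $2\le q\le3$, then $F''\le2q(q-1)\le12$, so $F(t)\le6t^2\le2(2^q-1)t^2$. In the remaining cases $x^{q-2}$ is convex, so $F''$ is nondecreasing on $[0,1)$. Then $F(t)/t^2=\int_0^1(1-s)F''(st)\,ds$ is nondecreasing too, and $F(t)\le F(1)t^2=(2^q-2)t^2$.
\end{proof}

\subsection{A weighted Tur\'{a}n problem in multigraphs}
A \emph{$4$-multigraph} is a tuple $\cG=(G_1,G_2,G_3,G_4)$ of graphs on a common vertex set $V$. The \emph{color set} of a pair is $C(xy)\coloneqq\{i\colon xy\in G_i\}$, and its \emph{multiplicity} is $m(xy)\coloneqq|C(xy)|$. We set $C(xx)\coloneqq\emptyset$, and $N_i(x)$ denotes the neighborhood of $x$ in $G_i$. As in~\cite{HLZ25}, we call $\cG$ \emph{$\mathbb{K}_4$-free} if for all $w,x,y,z\in V$ the sets
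\begin{equation}\label{equ:SDR}
C(wx)\cap C(yz),\qquad C(wy)\cap C(xz),\qquad C(wz)\cap C(xy)
\end{equation}
have no system of distinct representatives. This condition is automatic when two of the vertices coincide, so we never need to assume that they are distinct.

For $\phi\colon[0,1]\to\mathbb{R}$ and $\alpha,\beta\in\Delta(V)$, let
\[
\Phi_\phi(\alpha,\beta)\coloneqq\E_{x\sim\alpha}\left[\E_{y\sim\beta}\,\phi\left(\tfrac{m(xy)}{4}\right)+\frac12\sum_{i=1}^4\phi\big(\beta(N_i(x))\big)\right].
\]

\begin{theorem}\label{THM:multigraph}
Let $\cG$ be a $\mathbb{K}_4$-free $4$-multigraph on $V$, and let $p>1$. Then $\Phi_{\phi_p}(\mu,\mu)\le3/2$ for every $\mu\in\Delta(V)$.
\end{theorem}

The links of a $K_4^3$ in $\B_n$ show that the constant $3/2$ is best possible. We prove Theorem~\ref{THM:multigraph} in Section~\ref{SEC:multigraph}.

\subsection{$3$-graphs}
Let $\cH$ be a $3$-graph on $n$ vertices. We set $N(xx)\coloneqq\emptyset$ and $\bar d(xy)\coloneqq|N(xy)|/n$. For independent uniformly random vertices $x,y,z$, define
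\[
\lambda_p(\cH)\coloneqq\E\,\bar d(xy)^p=\frac{2\norm{\cH}_p}{n^{p+2}}
\quad\text{and}\quad
\lambda_p^*\coloneqq\frac{1+2^{-p}}{2}.
\]
In particular, $\lambda_1(\cH)=\mathbb{P}[xyz\in\cH]=6|\cH|/n^3$.

The following standard observations can be read off from the edges of $\F$ (see~\cite[Section~2.2]{BR19}).

\begin{fact}\label{FACT:Fano}
Let $\cH$ be $\F$-free.
\begin{enumerate}[(i)]
\item If $abc\in\cH$, then there are no vertices $w,x,y,z$ with $wx,yz\in L(a)$, $wy,xz\in L(b)$ and $wz,xy\in L(c)$. In particular, the four links of a $K_4^3$ form a $\mathbb{K}_4$-free $4$-multigraph on $V(\cH)$.
\item If $e_1,e_2,e_3$ are disjoint edges of a link, then some triple meeting each of $e_1,e_2,e_3$ is not in $\cH$.
\item Every pair of points of $\F$ lies in an edge. Hence there is no homomorphism from $\F$ to $\cH$, and every blow-up of $\cH$ is $\F$-free.
\end{enumerate}
\end{fact}

We use the following known results about the ordinary Tur\'{a}n problem.

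\begin{theorem}[\cite{DCF00,FS05,KS05}]\label{THM:classical}
The following statements hold.
\begin{enumerate}[(i)]
\item Every $\F$-free $3$-graph $\cH$ satisfies $\lambda_1(\cH)\le3/4$.
\item For every $\xi>0$ there are $\eta>0$ and $N$ such that every $\F$-free $3$-graph $\cH$ on $n\ge N$ vertices with $\lambda_1(\cH)\ge3/4-\eta$ has a vertex partition $W_1\cup W_2$ with
\[
\left||W_1|-\tfrac n2\right|\le\xi n\quad\text{and}\quad|\cH\mathbin{\triangle}\B[W_1,W_2]|\le\xi n^3 .
\]
\end{enumerate}
\end{theorem}

Part~(i) is the theorem of De Caen--F\"{u}redi applied to large blow-ups of $\cH$. Part~(ii) is the stability theorem of~\cite{FS05,KS05}. It is usually stated as a bound on the number of edges inside $W_1$ and $W_2$, and the form above follows because $|\B[W_1,W_2]|=\frac{n-2}{2}|W_1||W_2|$.

\section{Tur\'{a}n density and edge-stability in the $\ell_p$-norm}\label{SEC:density}
In the notation above, Theorem~\ref{THM:inequality} says that every $\F$-free $3$-graph satisfies
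\begin{equation}\label{equ:linear}
\lambda_p(\cH)\le\lambda_p^*-2^{1-p}\left(\tfrac34-\lambda_1(\cH)\right)\le\lambda_p^* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:inequality}]
The second inequality in~\eqref{equ:linear} is Theorem~\ref{THM:classical}(i), and the first is an identity when $p=1$. Let $p>1$, $\phi\coloneqq\phi_p$ and $V\coloneqq V(\cH)$. For $\alpha,\beta,\gamma\in\Delta(V)$, put
\[
T(\alpha,\beta,\gamma)\coloneqq\E_{x\sim\alpha,\,y\sim\beta}\,\phi\big(\gamma(N(xy))\big).
\]
This function is linear in $\alpha$ and in $\beta$, and convex in $\gamma$. Let $\mu$ maximize $T(\mu,\mu,\mu)$. We show that $T(\mu,\mu,\mu)\le1/2$. The same bound then holds for the uniform distribution, and~\eqref{equ:split} gives
\[
\lambda_p(\cH)\le2^{1-p}\lambda_1(\cH)+\tfrac12(1-2^{1-p}),
\]
which is the first inequality in~\eqref{equ:linear}.

Suppose first that the support of $\mu$ contains no $K_4^3$. Write $D(xy)\coloneqq\mu(N(xy))$. If $xyz$ is an edge inside the support, then no vertex of the support lies in all of $N(xy)$, $N(yz)$, $N(xz)$. Hence $D(xy)+D(yz)+D(xz)\le2$. For independent $x,y,z\sim\mu$, we obtain
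\[
3\,\E D^2=\E\big[\mathbf{1}_{xyz\in\cH}\big(D(xy)+D(yz)+D(xz)\big)\big]\le2\,\E D\le2(\E D^2)^{1/2}.
\]
By~\eqref{equ:psi}, $T(\mu,\mu,\mu)\le\E D^2\le4/9$.

Now suppose that $v_1,\dots,v_4$ span a $K_4^3$ inside the support. Let $\nu$ be uniform on these vertices, and let $G_i\coloneqq L(v_i)$. By Fact~\ref{FACT:Fano}(i), $(G_1,\dots,G_4)$ is $\mathbb{K}_4$-free. Moreover, $\nu(N(xy))=m(xy)/4$ and $N(v_ix)=N_i(x)$. Lemma~\ref{LEM:stationary} and Theorem~\ref{THM:multigraph} therefore yield
\[
3\,T(\mu,\mu,\mu)\le T(\mu,\mu,\nu)+2\,T(\nu,\mu,\mu)=\Phi_\phi(\mu,\mu)\le\tfrac32 .
\]
This proves~\eqref{equ:linear}. The matching lower bound on $\pi_{\ell_p}(\F)$ comes from $\B_n$.
\end{proof}

Inequality~\eqref{equ:linear} shows that a nearly extremal $3$-graph has edge density close to $3/4$, but the estimate deteriorates as $p$ grows. The next theorem removes this dependence. Together with Theorem~\ref{THM:classical}(ii), it gives edge-stability uniformly in $p$.

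\begin{theorem}\label{THM:stability}
For every $\eta>0$ there is $\delta>0$ such that, for all $p\ge1$, every $\F$-free $3$-graph $\cH$ with $\lambda_p(\cH)\ge\lambda_p^*-\delta$ satisfies $\lambda_1(\cH)\ge3/4-\eta$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{THM:stability}]
Choose $\xi\in(0,1)$ with $6\xi+(7\xi)^{1/12}\le\eta$, and then $p_0\ge1$ with $(1-\xi)^{p_0}\le\xi$. Let $\delta\coloneqq\min\{\xi,2^{-p_0}\eta\}$. For $p\le p_0$ the conclusion follows from~\eqref{equ:linear}, so assume that $p>p_0$.

Let $G$ be the graph of pairs $xy$ with $\bar d(xy)\ge1-\xi$. For independent uniform vertices $x,y,z$, put $\rho\coloneqq\mathbb{P}[xy\in G]$ and $\tau\coloneqq\mathbb{P}[xy,yz,xz\in G]$. Then
\begin{equation}\label{equ:G}
\rho\ge\lambda_p(\cH)-(1-\xi)^p\ge\tfrac12-2\xi
\quad\text{and}\quad
\mathbb{P}[xy\in G,\ xyz\notin\cH]\le\xi .
\end{equation}

Split the points of $\F$ into the classes $\{1,2,4\}$, $\{3,5\}$ and $\{6,7\}$. Every edge of $\F$ contains two points from different classes. Map the seven points independently and uniformly to $V(\cH)$. By three applications of Jensen's inequality, with probability at least $\tau^{3\cdot2\cdot2}$ all pairs from different classes are mapped to edges of $G$. By Fact~\ref{FACT:Fano}(iii), some edge of $\F$ is always mapped outside $\cH$. Thus~\eqref{equ:G} gives $\tau^{12}\le7\xi$.

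If $k$ of the pairs $xy,yz,xz$ lie in $G$, then $\mathbf{1}_{k\ge1}\ge\frac k2-\frac12\mathbf{1}_{k=3}$. Using~\eqref{equ:G} again, we conclude that
\[
\lambda_1(\cH)\ge\mathbb{P}[k\ge1]-3\xi\ge\tfrac32\rho-\tfrac12\tau-3\xi\ge\tfrac34-\eta .\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:stars}}\label{SEC:exact}
Fix a sufficiently small absolute constant $\zeta>0$. Let $\eta$ be given by Theorem~\ref{THM:classical}(ii) for $\xi=\zeta^4$, and let $\delta$ be given by Theorem~\ref{THM:stability} for this $\eta$. Throughout the section, $n$ is sufficiently large in terms of these constants. The constants hidden in $O(\zeta)$ depend on neither $\zeta$ nor $p$.

\subsection{Links in nearly extremal $3$-graphs}
Call an $n$-vertex $\F$-free $3$-graph $\cH$ \emph{dense} if $\lambda_1(\cH)\ge3/4-\eta$. For a dense $\cH$, fix a partition $W_1\cup W_2$ as in Theorem~\ref{THM:classical}(ii). For a vertex $v$ and $i\in\{1,2\}$, let $\df_i(v)$ be the number of pairs that meet $W_{3-i}$ and are not in $L(v)$. We say that $v$ is
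\begin{itemize}
\item \emph{$i$-good} if $\df_i(v)\le n^2/100$;
\item \emph{$i$-sparse} if $L(v)$ has at most $\zeta n^2$ edges inside $W_i$;
\item \emph{cross-sparse} if $L(v)$ has at most $\zeta n^2$ edges between $W_1$ and $W_2$.
\end{itemize}
The next lemma uses arguments of the kind found in~\cite{FS05,KS05} and~\cite[Section~4]{HLZ25}.

\begin{lemma}\label{LEM:links}
Let $\cH$ be dense and let $i\in\{1,2\}$.
\begin{enumerate}[(i)]
\item Every vertex is $1$-sparse, $2$-sparse or cross-sparse.
\item No edge of $\cH$ consists of three $i$-good vertices.
\item All but at most $\zeta n/2$ vertices of $W_i$ are both $i$-good and $i$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:links}]
Suppose that (i) fails for $v$. Then there are at least $\zeta^3n^6-O(n^5)$ ways to choose disjoint edges $e_1,e_2,e_3\in L(v)$ with $e_1\subseteq W_1$, $e_2\subseteq W_2$ and $e_3$ meeting both parts. By Fact~\ref{FACT:Fano}(ii), each choice yields a triple of $\B[W_1,W_2]\setminus\cH$. A fixed triple arises from at most $6n^3$ choices. So $\zeta^3n^6-O(n^5)\le6\zeta^4n^6$, a contradiction.

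For (ii), suppose that $a,b,c$ are $i$-good and $abc\in\cH$. Choose four distinct vertices of $W_{3-i}$ at random. Since $\binom{|W_{3-i}|}{2}\ge n^2/9$, each of the six link conditions in Fact~\ref{FACT:Fano}(i) fails with probability at most $9/100$. Hence some choice satisfies all six, a contradiction.

For (iii), a vertex of $W_i$ that lacks one of the two properties lies in at least $\zeta n^2$ triples of $\cH\mathbin{\triangle}\B[W_1,W_2]$. There are at most $3\zeta^3n$ such vertices.
\end{proof}

\subsection{Degree-stability}
\begin{proof}[Proof of Theorem~\ref{THM:main}(i)]
Let $\varepsilon\coloneqq\min\{\delta,\zeta\}$. For a vertex $v$, let $\chi_v$ be the indicator function of $L(v)$, and let $q(v)\coloneqq\frac1n\sum_u\bar d(uv)^p$. We have
\[
d_{p,\cH}(v)=\sum_u d(uv)^p+\sum_{e\in L(v)}\big(d(e)^p-(d(e)-1)^p\big)\le\sum_ud(uv)^p+p\sum_{e\in L(v)}d(e)^{p-1}.
\]
So the hypothesis gives, for independent uniform vertices $x,y$,
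\begin{equation}\label{equ:degree}
(p+2)\lambda_p^*-2\varepsilon\le2q(v)+p\,\E\big[\chi_v(xy)\,\bar d(xy)^{p-1}\big].
\end{equation}
The average of the right-hand side over $v$ is $(p+2)\lambda_p(\cH)$. Hence $\lambda_p(\cH)\ge\lambda_p^*-\varepsilon$, and $\cH$ is dense by Theorem~\ref{THM:stability}. By Lemma~\ref{LEM:links}(ii), it suffices to prove that every vertex is $1$-good or $2$-good.

Let $v,v'$ be two vertices and let $t\coloneqq(\chi_v+\chi_{v'})/2$. Average~\eqref{equ:degree} over $v$ and $v'$. Young's inequality gives $pt\bar d^{\,p-1}\le(p-1)\bar d^{\,p}+t^p$, and $\lambda_p(\cH)\le\lambda_p^*$ by~\eqref{equ:linear}. Therefore
\begin{equation}\label{equ:pair}
3\lambda_p^*-2\varepsilon\le q(v)+q(v')+\E\,t(xy)^p .
\end{equation}

To estimate $q$, we use that $s^p\le s$ and $s^p\le2^{-p}+2(s-1/2)_+$ for $s\in[0,1]$. Let $w$ be $i$-sparse. For $u\in W_i$, the codegree $d(uw)$ is at most $|W_{3-i}|$ plus the degree of $u$ in $L(w)[W_i]$. So the vertices of $W_i$ contribute at most $2^{-p}/2+O(\zeta)$ to $q(w)$. Since $\sum_{u\in W_{3-i}}(n-d(uw))\ge\df_i(w)$, the vertices of $W_{3-i}$ contribute at most $1/2-\df_i(w)/n^2+O(\zeta)$. Thus
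\begin{equation}\label{equ:q-sparse}
q(w)\le\lambda_p^*-\df_i(w)/n^2+O(\zeta)\quad\text{if $w$ is $i$-sparse.}
\end{equation}
If $w$ is cross-sparse, the first of these estimates applies to both parts, and so
\begin{equation}\label{equ:q-cross}
q(w)\le2^{-p}+O(\zeta)\le\lambda_p^*-\tfrac14+O(\zeta)\quad\text{if $w$ is cross-sparse.}
\end{equation}

Now fix $v$. If $v$ is $i$-sparse, choose a $(3-i)$-sparse vertex $v'$. Otherwise $v$ is cross-sparse, and we choose a $1$-sparse vertex $v'$. Such vertices exist by Lemma~\ref{LEM:links}(iii). In the first case $t\le1/2$ on all but $O(\zeta)n^2$ pairs inside the parts, and in the second case $t\le1/2$ on all but $O(\zeta)n^2$ pairs between them. Either way, $\E\,t(xy)^p\le\lambda_p^*+O(\zeta)$. Also $q(v')\le\lambda_p^*+O(\zeta)$ by~\eqref{equ:q-sparse}. Hence~\eqref{equ:pair} gives $q(v)\ge\lambda_p^*-O(\zeta)$. By~\eqref{equ:q-cross}, $v$ is not cross-sparse. So $v$ is $i$-sparse for some $i$, and~\eqref{equ:q-sparse} shows that it is $i$-good.
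\end{proof}

\subsection{The exact results}
For a function $f$ on $\{0,\dots,n-2\}$, write $f(\cH)\coloneqq\sum_ef(d_{\cH}(e))$, where $e$ ranges over all pairs of vertices.

\begin{proposition}\label{PROP:local}
Every dense $\cH$ has a vertex partition $V_1\cup V_2$ with $\left||V_1|-n/2\right|\le n/1000$ and the following property. If $f$ is convex, nondecreasing and nonconstant on $\{0,\dots,n-2\}$, then $f(\cH)\le f(\B[V_1,V_2])$, with equality only if $\cH=\B[V_1,V_2]$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:local}]
Let $Z$ be the set of vertices that are neither $1$-good nor $2$-good. Let $Z_a$ consist of those vertices of $Z$ that are $1$-sparse or $2$-sparse, and let $Z_b\coloneqq Z\setminus Z_a$. The vertices of $Z_b$ are cross-sparse by Lemma~\ref{LEM:links}(i). Define the partition as follows.
\begin{itemize}
\item A vertex of $W_i\setminus Z$ goes to $V_i$ if it is $i$-good, and to $V_{3-i}$ otherwise.
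\item A vertex of $Z_a$ goes to a part $V_i$ for which it is $i$-sparse.
\item The vertices of $Z_b$ go to $V_1$.
\end{itemize}
By Lemma~\ref{LEM:links}(iii), $|Z|\le\zeta n$ and $|V_i\mathbin{\triangle}W_i|\le\zeta n$. Put $V_i'\coloneqq V_i\setminus Z$, $\B\coloneqq\B[V_1,V_2]$ and $\mathcal{A}\coloneqq\cH\setminus\B$. All vertices of $V_i'$ are $i$-good, so every edge of $\mathcal{A}$ meets $Z$ by Lemma~\ref{LEM:links}(ii). It follows that
\begin{equation}\label{equ:bad}
|\mathcal{A}|\le O(\zeta)n^2|Z_a|+\left(\tfrac18+O(\zeta)\right)n^2|Z_b| .
\end{equation}

Let $t\coloneqq n-2-\max\{|V_1|,|V_2|\}$, so that $t\ge(1/2-O(\zeta))n$, and let
\[
\sigma\coloneqq\frac{f(n-2)-f(n-2-t)}{t}>0 .
\]
If a pair $e$ lies inside a part, then $d_{\B}(e)\le n-2-t$ and $d_{\cH}(e)\le d_{\B}(e)+d_{\mathcal{A}}(e)\le n-2$. Monotonicity and convexity give $f(d_{\cH}(e))-f(d_{\B}(e))\le\sigma d_{\mathcal{A}}(e)$. If $e$ is a crossing pair, put $c(e)\coloneqq n-2-d_{\cH}(e)$. Then similarly $f(d_{\B}(e))-f(d_{\cH}(e))\ge\sigma\min\{c(e),t\}$. Hence
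\begin{equation}\label{equ:compare}
f(\B)-f(\cH)\ge\sigma\big(Y-3|\mathcal{A}|\big),
\quad\text{where}\quad
Y\coloneqq\sum_{e\text{ crossing}}\min\{c(e),t\}.
\end{equation}
If $Z=\emptyset$, then $\mathcal{A}=\emptyset$, and $Y>0$ unless $\cH=\B$. It remains to show that $Y>3|\mathcal{A}|$ when $Z\ne\emptyset$.

Let $z\in Z_a\cap V_i$. Since $z$ is not $i$-good, $\sum_{y\in V_{3-i}'}c(zy)\ge(1/100-O(\zeta))n^2$. As $\min\{c(e),t\}\ge c(e)/3$, the pairs $zy$ with $y\in V_{3-i}'$ contribute at least $n^2/400$ to $Y$.

For $z\in Z_b$, let $M_z$ be the graph of pairs $xy$ with $x\in V_1'$, $y\in V_2'$ and $xyz\notin\cH$. Since $z$ is cross-sparse, $|M_z|\ge(1/4-O(\zeta))n^2$. The degree of $y\in V_2'$ in $M_z$ is at most $c(zy)$, and also at most $|V_1|\le t+O(\zeta)n$. So the pairs $zy$ with $y\in V_2'$ contribute at least $|M_z|-O(\zeta)n^2$ to $Y$.

Finally, a crossing pair $e$ disjoint from $Z$ lies in at most $\min\{c(e),|Z|\}\le\min\{c(e),t\}$ of the graphs $M_z$. These pairs therefore contribute at least $\sum_{z\in Z_b}|M_z|$ to $Y$. No pair has been used twice, so
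\[
Y\ge\tfrac1{400}n^2|Z_a|+\left(\tfrac12-O(\zeta)\right)n^2|Z_b| .
\]
By~\eqref{equ:bad}, this exceeds $3|\mathcal{A}|$ when $Z\neq\emptyset$.
\end{proof}

For the rest of the section, let $f$ be one of the functions
\begin{equation}\label{equ:f}
f(x)=x^p\ \text{ with real } p\ge1,
\qquad\text{or}\qquad
f(x)=\tbinom xp\ \text{ with integer } 2\le p\le n-2 .
\end{equation}
Then $f(\cH)$ is $\norm{\cH}_p$ or the number of copies of $S_p^3$, respectively. In both cases Proposition~\ref{PROP:local} applies to $f$, and
\begin{equation}\label{equ:f-ratio}
\frac{f(x)}{f(n-2)}\le\left(\frac{x}{n-2}\right)^p\quad\text{for } x\in\{0,\dots,n-2\}.
\end{equation}

\begin{lemma}\label{LEM:balanced}
Let $f$ be as in~\eqref{equ:f}. If $|V_1|+|V_2|=n$ and $\left||V_1|-n/2\right|\le n/1000$, then $f(\B[V_1,V_2])\le f(\B_n)$, with equality only if $|V_1|$ and $|V_2|$ differ by at most one.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:balanced}]
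With $a\coloneqq|V_1|$ and $b\coloneqq n-a$, we have
\[
f(\B[V_1,V_2])=ab\,f(n-2)+\tbinom a2f(b)+\tbinom b2f(a).
\]
This expression is symmetric in $a$ and $b$. So it suffices to show that its second difference in $a$ is negative throughout the given range. The first term has second difference $-2f(n-2)$. We show that the second term has second difference less than $f(n-2)$, and the third term is then covered by symmetry.

Write $\Delta^2f(b)\coloneqq f(b+1)-2f(b)+f(b-1)$. The second difference of $\binom a2f(n-a)$ is
\begin{equation}\label{equ:second}
\tbinom a2\Delta^2f(b)+af(b-1)-(a-1)f(b+1)\le\tbinom a2\Delta^2f(b)+f(b).
\end{equation}
Let $\theta\coloneqq0.51$. In our range, $a,b+1\le\theta(n-4)$ and $a\le1.02(b-1)$. By~\eqref{equ:f-ratio}, $f(b)\le\theta^pf(n-2)$. If $f(x)=x^p$, then $\Delta^2f(b)=p(p-1)s^{p-2}$ for some $s\in[b-1,b+1]$. If $f(x)=\binom xp$, then
\[
\Delta^2f(b)=\tbinom{b-1}{p-2}\le\theta^{p-2}\tbinom{n-4}{p-2}=\frac{p(p-1)\theta^{p-2}}{(n-2)(n-3)}f(n-2).
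\]
In both cases $\binom a2\Delta^2f(b)\le0.55\,p(p-1)\theta^pf(n-2)$. Since $p^2\theta^p\le\big(2/(\mathrm{e}\ln\theta)\big)^2<1.2$, the right-hand side of~\eqref{equ:second} is at most
\[
(0.55p^2+0.45)\theta^pf(n-2)\le(0.66+0.23)f(n-2)<f(n-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}(ii) and Theorem~\ref{THM:stars}]
Let $f$ be as in~\eqref{equ:f}, and let $\cH$ be an $n$-vertex $\F$-free $3$-graph with $f(\cH)\ge f(\B_n)$. We must show that $\cH\cong\B_n$.

Fix $p_1\ge1$ with $2^{-p_1}\le\delta$, and let $r\coloneqq\min\{p,p_1\}$. By~\eqref{equ:f-ratio},
\[
\lambda_r(\cH)\ge\frac{2}{n^2}\left(1-\frac2n\right)^{p_1}\sum_e\left(\frac{d_{\cH}(e)}{n-2}\right)^r\ge\frac{2}{n^2}\left(1-\frac2n\right)^{p_1}\frac{f(\B_n)}{f(n-2)} .
\]
As $n\to\infty$, the right-hand side tends to $\lambda_p^*$ uniformly over $p\le p_1$. For $p>p_1$, the crossing pairs alone give $f(\B_n)\ge\lfloor n^2/4\rfloor f(n-2)$, and $\lambda_r^*\le1/2+\delta/2$. So in both cases $\lambda_r(\cH)\ge\lambda_r^*-\delta$ once $n$ exceeds an absolute constant. By Theorem~\ref{THM:stability}, $\cH$ is dense. Proposition~\ref{PROP:local} and Lemma~\ref{LEM:balanced} now give
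\[
f(\cH)\le f(\B[V_1,V_2])\le f(\B_n).
\]
Both inequalities must be equalities, and hence $\cH\cong\B_n$.
\end{proof}

\section{Proof of Theorem~\ref{THM:multigraph}}\label{SEC:multigraph}
Throughout this section, $\cG$ is a $\mathbb{K}_4$-free $4$-multigraph on $V$. A pair is \emph{heavy} if its multiplicity is at least $3$, and a \emph{heavy triangle} is a triangle of heavy pairs. We show that an optimal weighting of value greater than $3/2$ has no heavy triangle in its support, and then we bound $\Phi_{\phi_p}$ directly.

\subsection{Preparations}
For vertices $x,y,u,u'$, consider the four color sets
\[
X_1\coloneqq C(xu),\quad X_2\coloneqq C(uy),\quad X_3\coloneqq C(yu'),\quad X_4\coloneqq C(u'x),
\]
with indices modulo $4$, and define
\[
\Gamma(xy;u,u')\coloneqq\sum_{j=1}^4|X_j\cap X_{j+1}|+\sum_{j=1}^4(|X_j|-2)_+ .
\]
If $m(xy)\ge3$ and $m(uu')\ge2$, then $C(xy)\cap C(uu')\ne\emptyset$. In this case~\eqref{equ:SDR} shows that
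\begin{equation}\label{equ:opposite}
\text{if $X_1\cap X_3$ and $X_2\cap X_4$ both have size at least $2$, then both have size exactly $2$.}
\end{equation}
Let $\omega(k)\coloneqq k+\frac12(k-2)_+$. Its values at $0,1,2,3,4$ are $0,1,2,\frac72,5$.

\begin{lemma}\label{LEM:cycle}
Suppose that $m(xy)\ge3$ and $m(uu')\ge2$. Let $\Gamma\coloneqq\Gamma(xy;u,u')$ and $S\coloneqq\sum_j|X_j|$.
\begin{enumerate}[(i)]
\item We have $\Gamma\le S+\frac12(S-8)_+$, unless the sets $X_j$ have sizes $4,4,4,1$ in some order. In that case $S=13$ and $\Gamma\le S+\frac12(S-8)_++\frac12=16$.
\item We have $\Gamma\le\sum_j\omega(|X_j|)$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:cycle}]
Let $P\coloneqq\sum_j(|X_j|-2)_+$. Then $P\ge(S-8)_+$, and $P=S-7$ in the exceptional case. So (i) implies (ii).

Let $k$ be the number of colors lying in all four sets, and let $k'$ be the number lying in some but not all. By~\eqref{equ:opposite}, $k\le2$. A color that lies in exactly $j\in\{1,2,3\}$ of the sets lies in at most $j-1$ of the intersections of consecutive sets. Hence $\Gamma\le S+P-k'$. We may assume that $P>k'$, and it suffices to prove that
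\[
D\coloneqq2(P-k')-(S-8)
\]
is at most $0$, or at most $1$ in the exceptional case.

Suppose that $k=2$. By~\eqref{equ:opposite}, each of the other colors lies in at most two sets. So $P=S-8\le2k'$, and $D\le0$.

Suppose that $k\le1$. Let $r$ be the number of sets of size at least $3$, and let $s\le r$ be the number of size $4$. Then $P=r+s$ and $S\ge3r+s+k(4-r)$. Since $P>0$, we have $k+k'\ge3$, and $k+k'=4$ if $s\ge1$.

If $k=1$, then $D\le s+4-2k'$. This is at most $0$ when $s=0$, and it equals $s-2$ when $s\ge1$. Here $s\le3$, and $s=3$ is exactly the exceptional case.

If $k=0$, then $D\le s-r+8-2k'$. This is at most $0$ when $k'=4$. Otherwise $k'=3$ and $s=0$, so $r=P>3$ and again $D\le0$.
\end{proof}

\begin{lemma}\label{LEM:triangle}
Suppose that $\cG$ contains a heavy triangle. Then there is a nonempty list $e_1,\dots,e_t$ of pairs, possibly with repetitions, such that
\[
\sum_{j=1}^t\Gamma(e_j;u,u')\le12t\quad\text{whenever } m(uu')\ge2 .
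\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:triangle}]
We distinguish two cases.

\medskip
\noindent\textbf{Case 1}: No heavy triangle contains a pair of multiplicity $4$, and some four vertices span six heavy pairs.

These six pairs have multiplicity exactly $3$. So the three sets in~\eqref{equ:SDR} each have size at least $2$. As they have no system of distinct representatives, they all equal one $2$-set, say $\{1,2\}$. Thus in each of the three perfect matchings, one pair has color set $\{1,2,3\}$ and the other has color set $\{1,2,4\}$. The pairs of one kind form a triangle and those of the other kind form a star. Exchanging the colors $3$ and $4$ if necessary, we can name the vertices $y_0,y_1,y_2,y_3$ so that
\[
C(y_jy_k)=\{1,2,3\}\quad\text{and}\quad C(y_0y_j)=\{1,2,4\}\quad\text{for distinct } j,k\in\{1,2,3\}.
\]

For a vertex $u$, put $a_j\coloneqq m(uy_j)$ and
\[
\Omega(u)\coloneqq3\omega(a_0)+2\big(\omega(a_1)+\omega(a_2)+\omega(a_3)\big).
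\]
We claim that $\Omega(u)\le27$. If some $a_j$ equals $4$, then the other three are at most $2$, so $\Omega(u)\le\max\{15+12,\,6+18\}=27$. Assume now that all $a_j\le3$. If $a_0\le2$, then $\Omega(u)\le6+21=27$. If at most one of $a_1,a_2,a_3$ equals $3$, then $\Omega(u)\le21/2+15<27$.

By symmetry, it remains to consider $a_0=a_1=a_2=3$. The first paragraph then applies to $\{u,y_0,y_1,y_2\}$. The common $2$-set lies in $C(y_1y_2)\cap C(y_0y_1)=\{1,2\}$, and therefore $C(uy_1)=C(uy_2)=\{1,2,3\}$. Now~\eqref{equ:SDR} for $u,y_1,y_2,y_3$ forces $C(uy_3)\subseteq\{4\}$. Hence $\Omega(u)\le21/2+14+2<27$, and the claim follows.

List each pair $y_0y_j$ twice and each pair of $\{y_1,y_2,y_3\}$ once, so that $t=9$. The vertex $y_0$ occurs six times and each other $y_j$ occurs four times. By Lemma~\ref{LEM:cycle}(ii), the sum in question is at most $2\Omega(u)+2\Omega(u')\le108=12t$.

\medskip
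\noindent\textbf{Case 2}: Case 1 does not hold.

Choose a heavy triangle $x_1x_2x_3$ with the largest total multiplicity. Let $D_j$ be the color set of its side opposite to $x_j$. For a vertex $u$, put $M(u)\coloneqq\sum_jm(ux_j)$.

\begin{claim}\label{CLAIM:16}
If $m(uu')\ge2$, then $M(u)+M(u')\le16$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:16}]
For any vertex $v$, the three sets $C(vx_j)\cap D_j$ have no system of distinct representatives. By Hall's theorem, one of the following holds:
\begin{enumerate}[(a)]
\item one of them is empty;
\item two of them have a union of size at most $1$;
\item all three have a union of size at most $2$.
\end{enumerate}
We will use that $m(vx_j)\le|C(vx_j)\cap D_j|+4-|D_j|$. In case~(b), this gives $M(v)\le2+2+4=8$. In case~(c), it gives $M(v)\le9$, with equality only if $|D_j|=m(vx_j)=3$ for all $j$. Equality would put us in Case 1, by the choice of the triangle, so $M(v)\le8$. In case~(a), $M(v)\le9$. Equality there requires, after relabeling, that $|D_1|=3$ and $m(vx_2)=m(vx_3)=4$.

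We may therefore assume that $M(u)=9$, $|D_1|=3$ and $m(ux_2)=m(ux_3)=4$, and we must show that $M(u')\le7$. The heavy triangle $ux_2x_3$ has total multiplicity $11$. So $|D_2|=|D_3|=4$, and no triangle has total multiplicity $12$.

If $u'$ satisfies (b), then $M(u')\le2+1+4=7$. If it satisfies (c), then $M(u')\le3+2+2=7$. Suppose that it satisfies (a). If $C(u'x_2)=\emptyset$, then $M(u')\le7$, since otherwise $u'x_1x_3$ would have total multiplicity $12$. The case $C(u'x_3)=\emptyset$ is symmetric. Finally, let $C(u'x_1)\cap D_1=\emptyset$, so that $m(u'x_1)\le1$. Apply~\eqref{equ:opposite} to $x_2,x_3,u,u'$. The two intersections there are $C(u'x_2)$ and $C(u'x_3)$, so $m(u'x_2)+m(u'x_3)\le5$ and $M(u')\le6$.
\end{proof}

Take the three sides of the triangle as the list, and let $m(uu')\ge2$. Put $s_j\coloneqq m(ux_j)+m(u'x_j)\le8$ and $s\coloneqq s_1+s_2+s_3$. By Claim~\ref{CLAIM:16}, $s\le16$. For the side opposite to $x_j$, the quantity $S$ of Lemma~\ref{LEM:cycle} equals $s-s_j$, and $(s-s_j-8)_+\le8-s_j$. Any two of the three values of $S$ have sum at most $s+8\le24$, so at most one side is exceptional. Lemma~\ref{LEM:cycle}(i) now gives
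\[
\sum_{j=1}^3\Gamma(e_j;u,u')\le2s+\tfrac12(24-s)+\tfrac12\le36+\tfrac12 .
\]
The left-hand side is an integer, so it is at most $36=12t$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:multigraph}}
\begin{proof}[Proof of Theorem~\ref{THM:multigraph}]
Write $\phi\coloneqq\phi_p$, and let $\mu$ maximize $\Phi_\phi(\mu,\mu)$. After deleting the vertices of weight zero, we may assume that $\mu$ has full support. Suppose for a contradiction that $\Phi_\phi(\mu,\mu)>3/2$. The function $\Phi_\phi$ is linear in its first argument and convex in its second. By Lemma~\ref{LEM:stationary} and~\eqref{equ:psi},
\begin{equation}\label{equ:test}
\Phi_\psi(\rho,\mu)+\Phi_\psi(\mu,\rho)>3\quad\text{for every }\rho\in\Delta(V).
\end{equation}

\begin{claim}\label{CLAIM:coupling}
There is a random pair $(u,u')$ such that both $u$ and $u'$ have distribution $\mu$, and $m(uu')\ge2$ always holds.
\end{claim}
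\begin{proof}[Proof of Claim~\ref{CLAIM:coupling}]
Fix a vertex $x$, and let $U\coloneqq\{v\colon m(xv)\le1\}$ and $s\coloneqq\mu(U)$. When $\rho$ is concentrated on $x$, the left-hand side of~\eqref{equ:test} is
\[
\frac12\sum_{i=1}^4\psi\big(\mu(N_i(x))\big)+\E_{v\sim\mu}\left[2\psi\left(\tfrac{m(xv)}4\right)+\tfrac{m(xv)}2\right].
\]
Suppose that $s\ge1/2$. Then $\psi(\mu(N_i(x)))\le2\mu(N_i(x)\cap U)$, so the first term is at most $s$. The second term is at most $s/2+4(1-s)$. The total is at most $4-5s/2\le11/4$, contrary to~\eqref{equ:test}.

Thus, in the graph $Q$ of pairs with multiplicity at least $2$, every neighborhood has weight greater than $1/2$. For nonempty $A\subseteq V$, let $N_Q(A)$ be the set of vertices with a neighbor in $A$. Then $\mu(N_Q(A))>1/2$, and $N_Q(A)=V$ if $\mu(A)>1/2$. In particular, $\mu(N_Q(A))\ge\mu(A)$. The weighted form of Hall's theorem gives the required random pair.
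\end{proof}

\begin{claim}\label{CLAIM:no-triangle}
There is no heavy triangle.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:no-triangle}]
Let $(u,u')$ be as in Claim~\ref{CLAIM:coupling}. Let $x,y$ be distinct vertices, and let $\rho$ be uniform on $\{x,y\}$. Multiplying~\eqref{equ:test} by $4$, we obtain
\begin{align*}
12<{}&\sum_{i=1}^4\Big(\psi\big(\mu(N_i(x))\big)+\psi\big(\mu(N_i(y))\big)\Big)\\
&+2\,\E\Big[|C(xu)\cap C(yu)|+(m(xu)-2)_++(m(yu)-2)_+\Big].
\end{align*}
For every $A\subseteq V$ we have $\mathbb{P}[u,u'\in A]\ge\psi(\mu(A))$. So the first line is at most
\[
\E\big[|C(xu)\cap C(xu')|+|C(yu)\cap C(yu')|\big].
\]
Since $u$ and $u'$ have the same distribution, it follows that $\E\,\Gamma(xy;u,u')>12$ for every pair $xy$. By Lemma~\ref{LEM:triangle}, this is impossible if there is a heavy triangle.
\end{proof}

For $x\in V$ and $k\in\{1,2,3,4\}$, let $\beta_k(x)\coloneqq\mu(\{y\colon m(xy)\ge k\})$. Any $j$ of the four numbers $\mu(N_i(x))$ have sum at most
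\[
\E_{y\sim\mu}\min\{m(xy),j\}=\beta_1(x)+\dots+\beta_j(x),
\]
with equality for $j=4$. Karamata's inequality and $\phi\le1$ therefore give
\[
\sum_{i=1}^4\phi\big(\mu(N_i(x))\big)\le\sum_{k=1}^4\phi(\beta_k(x))\le2+\phi(\beta_3(x))+\phi(\beta_4(x)).
\]
Also, $\E_{y\sim\mu}\,\phi(m(xy)/4)\le\frac12(\beta_3(x)+\beta_4(x))$ by~\eqref{equ:psi}. With $g(t)\coloneqq(t+\phi(t))_+$, we obtain
\begin{equation}\label{equ:final}
\Phi_\phi(\mu,\mu)\le1+\tfrac12\,\E_{x\sim\mu}\big[g(\beta_3(x))+g(\beta_4(x))\big].
\end{equation}
The function $g$ is convex and nonnegative with $g(0)=0$, so it is nondecreasing. By~\eqref{equ:psi}, $g(t)\le2t$.

We finish with the degree majorization argument of Erd\H{o}s~\cite{Erd70}. Fix $k\in\{3,4\}$. By Claim~\ref{CLAIM:no-triangle}, the graph of pairs with multiplicity at least $k$ is triangle-free. Let $x_0$ maximize $\beta_k$, and put $a\coloneqq\beta_k(x_0)$ and $b\coloneqq1-a$. The neighbors of $x_0$ in this graph form an independent set of weight $a$, so each of them has $\beta_k\le b$. All other vertices have $\beta_k\le a$. Hence
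\[
\E_{x\sim\mu}\,g(\beta_k(x))\le a\,g(b)+b\,g(a).
\]
If $g(a)$ or $g(b)$ is zero, then the right-hand side is at most $2ab\le1/2$. Otherwise it equals $2ab+a\phi(b)+b\phi(a)$, which is at most $1/2$ by Lemma~\ref{LEM:balanced-phi}. So~\eqref{equ:final} gives $\Phi_\phi(\mu,\mu)\le3/2$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
Theorem~\ref{THM:inequality} holds for all $n$, but our exact results need $n\ge N_0$, because they use the stability theorem of~\cite{FS05,KS05}. For $p=1$, Bellmann--Reiher~\cite{BR19} proved that $\B_n$ is extremal for all $n\ge7$. This does not extend to $p=2$. Their second extremal $3$-graph on seven vertices, obtained from $K_7^3$ by deleting the five edges through one pair, has $\ell_2$-norm $410$, while $\norm{\B_7}_2=402$. We have not settled the following question.

\begin{problem}
Does Theorem~\ref{THM:main}(ii) hold for all $n\ge8$ and all real $p\ge1$?
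\end{problem}

The best constant in Theorem~\ref{THM:main}(i) also remains unknown, but it cannot grow with $p$. To see this, start with $\B_{n-1}=\B[V_1,V_2]$, fix $u_1,u_2\in V_1$ and $w_1,w_2\in V_2$, and delete all edges containing a pair $u_iw_j$. Add a vertex $v$ whose link consists of $u_1u_2$, $w_1w_2$ and all crossing pairs. For large $n$, the result is not bipartite. It is $\F$-free, since a copy of $\F$ would have to use both $vu_1u_2$ and $vw_1w_2$, and then could not cover $u_1w_1$. For fixed $p$, its minimum $\ell_p$-norm degree is $(p/4+2^{-p}+o(1))n^{p+1}$. So even a constant depending on $p$ cannot exceed $\frac12+(p-2)2^{-p-2}$.

Finally, $\B_n$ does not maximize every nondecreasing convex function of the codegrees. For $f(x)=(x-n/2)_+$, a slightly unbalanced complete bipartite $3$-graph does better. Proposition~\ref{PROP:local} suggests the first question below. The second concerns concave powers, for which Lemma~\ref{LEM:stationary} is not available.

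\begin{problem}
Let $n$ be large. Is the maximum of $f(\cH)$ over $n$-vertex $\F$-free $3$-graphs attained by a complete bipartite $3$-graph for every nondecreasing convex function $f$?
\end{problem}

\begin{problem}
Let $0<p<1$ and let $n$ be large. Does $\B_n$ maximize $\sum_ed_{\cH}(e)^p$ among $n$-vertex $\F$-free $3$-graphs?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AES74} B.~Andr\'{a}sfai, P.~Erd\H{o}s, and V.~T. S\'{o}s. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.}, 8:205--218, 1974.

\bibitem{BCL22a} J.~Balogh, F.~C. Clemen, and B.~Lidick\'{y}. Hypergraph Tur\'{a}n problems in $\ell_2$-norm. In \emph{Surveys in Combinatorics 2022}, pages 21--63. Cambridge Univ. Press, 2022.

\bibitem{BCL22b} J.~Balogh, F.~C. Clemen, and B.~Lidick\'{y}. Solving Tur\'{a}n's tetrahedron problem for the $\ell_2$-norm. \emph{J. Lond. Math. Soc.}, 106:60--84, 2022.

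\bibitem{BR19} L.~Bellmann and C.~Reiher. Tur\'{a}n's theorem for the Fano plane. \emph{Combinatorica}, 39:961--982, 2019.

\bibitem{BL23} G.~Brooks and W.~Linz. Some exact and asymptotic results for hypergraph Tur\'{a}n problems in $\ell_2$-norm. arXiv:2310.09379, 2023.

\bibitem{CDHLZ26} W.~Chen, J.~Deng, J.~Hou, X.~Liu, and Y.~Zhang. Vertex-colored Tur\'{a}n theorems with applications in extremal hypergraph problems. arXiv:2606.02210, 2026.

\bibitem{CILLP24} W.~Chen, D.~I\v{l}kovi\v{c}, J.~Le\'{o}n, X.~Liu, and O.~Pikhurko. Nondegenerate Tur\'{a}n problems under $(t,p)$-norms. arXiv:2406.15934, 2024.

\bibitem{DCF00} D.~De Caen and Z.~F\"{u}redi. The maximum size of $3$-uniform hypergraphs not containing a Fano plane. \emph{J. Combin. Theory Ser. B}, 78:274--276, 2000.

\bibitem{DLPV26} M.~Dvo\v{r}\'{a}k, B.~Lidick\'{y}, F.~Pfender, and J.~Volec. The codegree-squared density of tight cycles. arXiv:2612.00820, 2026.

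\bibitem{Erd70} P.~Erd\H{o}s. On the graph theorem of Tur\'{a}n (in Hungarian). \emph{Mat. Lapok}, 21:249--251, 1970.

\bibitem{FR84} P.~Frankl and V.~R\"{o}dl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{FS05} Z.~F\"{u}redi and M.~Simonovits. Triple systems not containing a Fano configuration. \emph{Combin. Probab. Comput.}, 14:467--484, 2005.

\bibitem{HLZ25} J.~Hou, X.~Liu, and Y.~Zhang. Exact Tur\'{a}n number of the Fano plane in the $\ell_2$-norm. arXiv:2507.12354, 2025.

\bibitem{KS05} P.~Keevash and B.~Sudakov. The Tur\'{a}n number of the Fano plane. \emph{Combinatorica}, 25:561--574, 2005.

\bibitem{MS65} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'{a}n. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Sos76} V.~T. S\'{o}s. Remarks on the connection of graph theory, finite geometry and block designs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973), Tomo II}, pages 223--233. Accad. Naz. Lincei, 1976.
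\end{thebibliography}
\end{document}
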